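\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\tmin}{\otimes_{\min}}
\newcommand{\tmax}{\otimes_{\max}}
\newcommand{\PSD}{\mathrm{PSD}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Covers and entanglement annihilating maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear map between proper convex cones is entanglement annihilating if each
of its tensor powers sends the maximal tensor product into the minimal one.
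Aubrun and M\"uller-Hermes call a cone \emph{resilient} if all such maps on it
are entanglement breaking. They proved that Lorentz cones are resilient and
left open whether every cone is. We show that the cone over the
$m$-dimensional cube is not resilient for $m\geq 17$. The proof represents a
map by two commuting families of operators, each of which has an orthogonal
cover. More generally, if the cone over the unit ball of a normed space is
resilient, then the space is $4$-isomorphic to a Euclidean space. All
sufficiently high tensor powers of a non-classical cone fail to be resilient.
Finally, we determine up to a factor of $4$ the visibility at which independent
output noise makes all no-signalling boxes with $m$ binary settings per party
local, for any number of parties.
\end{abstract}

\keywords{convex cone, tensor product, entanglement annihilating map,
orthogonal cover, Fock space}
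\subjclass{Primary 52A20; Secondary 46B28, 46L54, 81P40}

\maketitle

\section{Introduction}

The minimal and the maximal tensor product of convex cones were compared by
Namioka and Phelps in \cite{NP}. Today they are used to describe composite
systems in general probabilistic theories, where the elements of the maximal
product that lie outside the minimal one are called entangled. In finite
dimensions, such elements exist unless one of the two cones is classical
\cite{ALPP1}. The basic non-classical example is the cone $\PSD_d$ of positive
semidefinite $d\times d$ matrices, $d\geq 2$.

A map is entanglement breaking if it consists of a measurement followed by a
preparation. When it is applied to every part of a composite system, no
entanglement is left, however many parts there are. Whether other quantum
channels share this property is a problem going back to Morav\v c\'\i kov\'a
and Ziman \cite{MZ}. By \cite{MRW}, such a channel would yield bound entangled
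states with non-positive partial transpose. Aubrun and M\"uller-Hermes
\cite{AMH} formulated the problem for arbitrary cones. They called a pair of
cones \emph{resilient} if every map between them that annihilates entanglement
in all tensor powers is entanglement breaking, and they proved that a pair is
resilient whenever one of its members is a Lorentz cone. They also suggested
looking for a counterexample among cones over unit balls of normed spaces. For
these cones, necessary conditions for annihilation in terms of operator ideal
norms were obtained in \cite{AMH}, \cite{AMH2} and \cite{LMH}. To our
knowledge, however, the basic question of \cite{AMH} has remained open:

\begin{question}\label{main}
Is every pair of proper cones resilient?
\end{question}

We show that the answer is no. If $m\geq 17$, then shrinking the
$m$-dimensional cube by the factor $1/(4\sqrt m)$ annihilates entanglement but
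does not break it. For arbitrary normed spaces, we prove that the known
necessary condition becomes sufficient after a loss of a factor $4$. This gives
an isomorphic converse of the theorem on Lorentz cones. We then prove that the
classical cones are the only ones whose high tensor powers are resilient. The
final section contains applications to no-signalling boxes and to separable
states of ten qubits. We do not decide the original problem on quantum
channels, and Proposition \ref{psd} shows that our construction cannot produce
a counterexample on $\PSD_d$.

The method has a parallel in Jen\v ca's treatment of compatibility in effect algebras
\cite{Jen}. There, a compatible set is handled through an orthogonal cover, and
one keeps track of the set from which the cover is drawn. The blocks of a
homogeneous effect algebra contain covers of all their finite subsets, whereas
a subalgebra may be compatible in the ambient algebra without being compatible
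in itself \cite[Sections 3 and 5]{Jen}. A similar distinction arises here for two
commuting families of operators. Arbitrary covers of the two families suffice
for annihilating entanglement, while breaking it corresponds to covers that
commute with each other. Suitable families are supplied by Voiculescu's left
and right semicircular operators \cite{Voi}. The fact that a decomposition
into positive parts may exist only outside a given von Neumann algebra is due
to Haagerup \cite{Haa}. Our explicit cover is a positive form of the free
Khintchine inequality of Haagerup and Pisier \cite{HP}, and commuting free
systems were used to represent bilinear forms by Pisier and Shlyakhtenko
\cite{PS}.

\section{Definitions and basic facts}

The letters $V,W,X,Y$ denote finite-dimensional real vector spaces, and $E$
denotes a finite-dimensional real Euclidean space, identified with its dual.
Hilbert spaces $\HH$ are complex and may have infinite dimension. We write
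$T^t$ for the transpose of a linear map $T$.

A convex cone $C\subseteq V$ is \emph{proper} iff it is closed, spans $V$ and
contains no line. Its dual cone
$C^*=\{\varphi\in V^*:\varphi\geq 0\text{ on }C\}$ is then proper, and
$C^{**}=C$. All cones below are proper. A cone is \emph{classical} iff it is
generated by a basis of $V$. For a normed space $X$, we put
$$
C_X=\{(t,x)\in\R\oplus X:\|x\|\leq t\}.
$$
Then $(C_X)^*=C_{X^*}$. The cones $C_E$ are the \emph{Lorentz cones}. We write
$K_m$ for $C_{\ell_\infty^m}$, the cone over the cube. It is generated by the
vectors $(1,\epsilon)$ with $\epsilon\in\{-1,1\}^m$.

The \emph{minimal tensor product} $C_1\tmin\dots\tmin C_n$ is the convex cone
generated by the tensors $x_1\otimes\dots\otimes x_n$ with $x_k\in C_k$. The
\emph{maximal tensor product} $C_1\tmax\dots\tmax C_n$ consists of the tensors
on which all $\varphi_1\otimes\dots\otimes\varphi_n$ with $\varphi_k\in C_k^*$
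are nonnegative. Both cones are proper (cf. \cite{ALPP1}), the first is
contained in the second, and
\begin{equation}\label{duality}
(C_1\tmin\dots\tmin C_n)^*=C_1^*\tmax\dots\tmax C_n^*.
\end{equation}
The $n$-fold products of $C$ with itself are denoted by $C^{\tmin n}$ and
$C^{\tmax n}$.

\begin{definition}
Let $C\subseteq V$ and $D\subseteq W$ be cones. A linear map $T:V\to W$ is
\begin{enumerate}
\item[(a)] \emph{positive} iff $T(C)\subseteq D$;
\item[(b)] \emph{entanglement breaking} iff $Tx=\sum_i\varphi_i(x)y_i$ for
finitely many $\varphi_i\in C^*$ and $y_i\in D$;
\item[(c)] \emph{entanglement annihilating} iff
$T^{\otimes n}(C^{\tmax n})\subseteq D^{\tmin n}$ for all $n\geq 1$.
\end{enumerate}
The pair $(C,D)$ is \emph{resilient} iff (c) implies (b) for every $T$. A cone
$C$ is \emph{resilient} iff $(C,C)$ is.
\end{definition}

The maps in (c) are also known as max-entanglement annihilating maps. The next
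proposition collects some standard observations.

\begin{proposition}~\label{basic}
\begin{enumerate}
\item[(a)] Entanglement breaking maps are entanglement annihilating.
\item[(b)] Both classes are closed under composition with positive maps on
either side and under transposition. In particular, $C$ is resilient iff $C^*$
is.
\item[(c)] If $T:V\to W$ is entanglement breaking and $S:W\to V$ is positive,
then $\tr(ST)\geq 0$.
\item[(d)] Classical cones are resilient.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Tx=\sum_i\varphi_i(x)y_i$. Then
$$
T^{\otimes n}z=\sum_{i_1,\dots,i_n}
(\varphi_{i_1}\otimes\dots\otimes\varphi_{i_n})(z)\,
y_{i_1}\otimes\dots\otimes y_{i_n}
$$
and $\tr(ST)=\sum_i\varphi_i(Sy_i)$. This gives (a) and (c). Part (b) is clear
for entanglement breaking maps. For the other class, note that the tensor
powers of a positive map preserve both tensor products. Moreover, by
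(\ref{duality}), $T$ is entanglement annihilating iff
$w(T^{\otimes n}z)\geq 0$ for all $n$, all $z\in C^{\tmax n}$ and all
$w\in(D^*)^{\tmax n}$, and this condition is invariant under transposition.
For (d), let $C$ be generated by a basis $(e_i)$ with dual basis $(e_i^*)$. An
entanglement annihilating map $T$ is positive, and $Tx=\sum_ie_i^*(x)Te_i$.
\end{proof}

Let $\mathcal S(\HH)$ be the real space of bounded self-adjoint operators on
$\HH$.

\begin{definition}
Let $C\subseteq V$ be a cone and let $\alpha:V\to\mathcal S(\HH)$ be linear. A
\emph{cover of $\alpha$ over $C$} is a finite family $(c_i)$ of positive
operators on $\HH$ for which there are $\varphi_i\in C^*$ with
$$
\alpha(x)=\sum_i\varphi_i(x)c_i\qquad(x\in V).
$$
\end{definition}

If $\alpha$ has a cover over $C$, then $\alpha(x)\geq 0$ for all $x\in C$.

\medskip
\noindent{\bf Remark. }This extends the orthogonal covers of \cite{Jen} for
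Hilbert space effects. Effects $b_1,\dots,b_m$ on $\HH$ are \emph{compatible}
iff there are finitely many positive operators $c_j$ with sum at most $I$ and
index sets $A_i$ such that $b_i=\sum_{j\in A_i}c_j$. After adding one operator,
we may suppose that $\sum_jc_j=I$. Put $\epsilon_{ij}=1$ for $j\in A_i$ and
$\epsilon_{ij}=-1$ otherwise. The functionals
$(s,w)\mapsto s+\sum_i\epsilon_{ij}w_i$ then show that $(c_j)$ is a cover over
$K_m^*$ of the map
$$
(s,w)\mapsto sI+\sum_iw_i(2b_i-I).
$$
Conversely, suppose that this map has a cover over $K_m^*$. Expanding the
functionals in the generators of $K_m$, we can write the map as
$\sum_\epsilon(s+\langle\epsilon,w\rangle)c_\epsilon$ with $c_\epsilon\geq 0$.
Then $\sum_\epsilon c_\epsilon=I$ and $b_i=\sum_{\epsilon_i=1}c_\epsilon$.

\section{Covers of commuting families}

The aim of this section is to answer Question \ref{main}. We first reduce
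entanglement annihilation, a condition on all tensor powers, to the existence
of two covers. Then we construct the covers.

\begin{definition}
Let $C\subseteq V$ and $D\subseteq W$ be cones and let $T:V\to W$ be linear. A
\emph{covered model} of $T$ consists of a Hilbert space $\HH$, a vector
$\Omega\in\HH$ and linear maps $\alpha:V\to\mathcal S(\HH)$,
$\beta:W^*\to\mathcal S(\HH)$ with the following properties.
\begin{enumerate}
\item[(M1)] $\alpha$ has a cover over $C$, and $\beta$ has a cover over $D^*$.
\item[(M2)] $\alpha(x)\beta(\psi)=\beta(\psi)\alpha(x)$ for all $x\in V$,
$\psi\in W^*$.
\item[(M3)] $\psi(Tx)=\langle\Omega,\alpha(x)\beta(\psi)\Omega\rangle$ for all
$x\in V$, $\psi\in W^*$.
\end{enumerate}
\end{definition}

No commutation is required of the covers in (M1).

\begin{theorem}\label{model}
For $1\leq k\leq n$, let $C_k\subseteq V_k$ and $D_k\subseteq W_k$ be cones and
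let $T_k:V_k\to W_k$ have a covered model. Then
$$
(T_1\otimes\dots\otimes T_n)(C_1\tmax\dots\tmax C_n)
\subseteq D_1\tmin\dots\tmin D_n.
$$
In particular, a map with a covered model is entanglement annihilating.
\end{theorem}
\begin{proof}
Let $(\HH_k,\Omega_k,\alpha_k,\beta_k)$ be a covered model of $T_k$. Put
$\HH=\bigotimes_k\HH_k$, $\Omega=\bigotimes_k\Omega_k$,
$\alpha=\bigotimes_k\alpha_k$, $\beta=\bigotimes_k\beta_k$ and
$T=\bigotimes_kT_k$. Conditions (M2) and (M3) hold for these data on elementary
tensors, and hence, by bilinearity, on all tensors.

Let $z\in C_1\tmax\dots\tmax C_n$ and $w\in D_1^*\tmax\dots\tmax D_n^*$. Using
(M1), write $\alpha_k(x)=\sum_i\varphi^k_i(x)c^k_i$. Then
$$
\alpha(z)=\sum_{i_1,\dots,i_n}
(\varphi^1_{i_1}\otimes\dots\otimes\varphi^n_{i_n})(z)\,
c^1_{i_1}\otimes\dots\otimes c^n_{i_n}.
$$
Every coefficient is nonnegative, so $\alpha(z)\geq 0$. In the same way,
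$\beta(w)\geq 0$. The product of two commuting positive operators is positive.
Therefore
$$
w(Tz)=\langle\Omega,\alpha(z)\beta(w)\Omega\rangle\geq 0.
$$
As $w$ was arbitrary, (\ref{duality}) gives $Tz\in D_1\tmin\dots\tmin D_n$.
\end{proof}

Entanglement breaking maps are distinguished by the location of the covers.

\begin{proposition}\label{internal}
For a linear map $T:V\to W$, the three conditions below are equivalent.
\begin{enumerate}
\item[(a)] $T$ is entanglement breaking.
\item[(b)] $T$ has a covered model in which $\alpha$ and $\beta$ have covers
lying in one commutative algebra.
\item[(c)] $T$ has a covered model in which $\beta$ has a cover commuting with
the range of $\alpha$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) implies (b): Let $Tx=\sum_{i=1}^p\varphi_i(x)y_i$. Take $\HH=\mathbb C^p$
and $\Omega=(1,\dots,1)$, and let $\alpha(x)$ and $\beta(\psi)$ be the diagonal
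matrices with entries $\varphi_i(x)$ and $\psi(y_i)$. The coordinate
projections cover both maps.

(b) implies (c): The range of $\alpha$ lies in the span of its cover.

(c) implies (a): Let $\beta(\psi)=\sum_j\psi(y_j)c_j$, where $y_j\in D$ and the
operators $c_j\geq 0$ commute with the range of $\alpha$. The functionals
$\varphi_j(x)=\langle\Omega,\alpha(x)c_j\Omega\rangle$ belong to $C^*$, and
$Tx=\sum_j\varphi_j(x)y_j$ by (M3).
\end{proof}

Our models act on the full Fock space
$$
\FF=\mathbb C\Omega\oplus\bigoplus_{n\geq 1}E_{\mathbb C}^{\otimes n},
$$
where $E_{\mathbb C}$ is the complexification of $E$ and $\Omega$ is a unit
vector. For $f\in E$, the left and right creation operators are given by
$L_f\xi=f\otimes\xi$ and $R_f\xi=\xi\otimes f$, with
$L_f\Omega=R_f\Omega=f$. They are bounded and depend linearly on $f$. Their
adjoints vanish on $\Omega$ and contract $f$ with the first and with the last
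tensor factor, respectively. The following facts are well known
(cf. \cite{Voi}, \cite{HP}).

\begin{lemma}~\label{fock}
\begin{enumerate}
\item[(a)] For all $f,g\in E$, the operators $L_f+L_f^*$ and $R_g+R_g^*$
commute.
\item[(b)] Let $A:\R^p\to E$ be a contraction for the Euclidean norms and let
$f_i=Ae_i$. Then $\sum_iL_{f_i}L_{f_i}^*\leq I$ and
$\sum_iR_{f_i}R_{f_i}^*\leq I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $[L_f,R_g]=0$, whence $[L_f^*,R_g^*]=0$. The operators $L_f^*R_g$ and
$R_gL_f^*$ agree on tensors of positive length. They send $\Omega$ to
$\langle f,g\rangle\Omega$ and to $0$, respectively. Thus
$[L_f^*,R_g]=\langle f,g\rangle P$, where $P$ is the projection onto
$\mathbb C\Omega$. Since $\langle f,g\rangle$ is real, taking adjoints gives
$[L_f,R_g^*]=-\langle f,g\rangle P$. The four commutators add up to $0$, which
proves (a).

Both sums in (b) vanish on $\Omega$. On $E_{\mathbb C}^{\otimes n}$ they act as
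$AA^t$ in the first and in the last factor, respectively, and $AA^t\leq I$.
\end{proof}

\begin{definition}\label{dominated}
Let $C\subseteq V$ be a cone and let $h\in C^*$. A linear map $u:V\to E$ is
\emph{dominated by $h$ over $C$} iff there are $a_1,\dots,a_p\in V^*$ with
$h\pm a_i\in C^*$ and numbers $\mu_i\geq 0$ with $\sum_i\mu_i=1$ such that
$$
\|ux\|^2\leq\sum_i\mu_i\,a_i(x)^2\qquad(x\in V).
$$
\end{definition}

Put $Jx=(\sqrt{\mu_i}\,a_i(x))_i\in\R^p$. The displayed inequality holds iff
$u=AJ$ for some contraction $A:\R^p\to E$. Indeed, if it holds, we may define
$A(Jx)=ux$ and let $A$ vanish on the orthogonal complement of the range of $J$.

\begin{proposition}\label{cover}
Let $u:V\to E$ be dominated by $h$ over $C$. Then each of the maps
$$
x\mapsto 2h(x)I+L_{ux}+L_{ux}^*,\qquad x\mapsto 2h(x)I+R_{ux}+R_{ux}^*
$$
has a cover over $C$.
\end{proposition}
\begin{proof}
Write $u=AJ$ as above and put $L_i=L_{Ae_i}$, so that
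$L_{ux}=\sum_i\sqrt{\mu_i}\,a_i(x)L_i$. Define
$$
c_0=I-\sum_iL_iL_i^*,\qquad
c_i^\pm=\tfrac12\bigl(\sqrt{\mu_i}\,I\pm L_i\bigr)
\bigl(\sqrt{\mu_i}\,I\pm L_i\bigr)^*.
$$
The operators $c_i^\pm$ are positive, and so is $c_0$, by Lemma \ref{fock}(b).
We have
$$
c_i^++c_i^-=\mu_iI+L_iL_i^*,\qquad c_i^+-c_i^-=\sqrt{\mu_i}\,(L_i+L_i^*).
$$
Consequently,
$$
h(x)c_0+\sum_i(h+a_i)(x)\,c_i^++\sum_i(h-a_i)(x)\,c_i^-
=2h(x)I+L_{ux}+L_{ux}^*.
$$
Since $h$ and $h\pm a_i$ belong to $C^*$, this is a cover. The same computation
applies to the right creation operators.
\end{proof}

\begin{theorem}\label{annihilating}
Let $C\subseteq V$ and $D\subseteq W$ be cones. Let $u:V\to E$ be dominated by
$h\in C^*$ over $C$, and let $v:W^*\to E$ be dominated by $\sigma\in D$ over
$D^*$. Then the map
$$
T:V\to W,\qquad Tx=4h(x)\sigma+v^tux,
$$
has a covered model and is entanglement annihilating.
\end{theorem}
\begin{proof}
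On $\FF$, put
$$
\alpha(x)=2h(x)I+L_{ux}+L_{ux}^*,\qquad
\beta(\psi)=2\psi(\sigma)I+R_{v\psi}+R_{v\psi}^*.
$$
Proposition \ref{cover} gives (M1), and Lemma \ref{fock}(a) gives (M2). Since
$\alpha(x)\Omega=2h(x)\Omega+ux$ and
$\beta(\psi)\Omega=2\psi(\sigma)\Omega+v\psi$, we obtain
$$
\langle\Omega,\alpha(x)\beta(\psi)\Omega\rangle
=4h(x)\psi(\sigma)+\langle ux,v\psi\rangle=\psi(Tx).
$$
This is (M3). Now apply Theorem \ref{model}.
\end{proof}

\begin{corollary}\label{trace}
Let $C$ be a resilient cone. If $u:V\to E$ is dominated by $h$ over $C$ and
$v:V^*\to E$ is dominated by $\sigma$ over $C^*$, then
$\tr(v^tu)\leq 4h(\sigma)$.
\end{corollary}
\begin{proof}
The map $-u$ is dominated by $h$ as well. By Theorem \ref{annihilating} and
resilience, $x\mapsto 4h(x)\sigma-v^tux$ is entanglement breaking. By
Proposition \ref{basic}(c), its trace is nonnegative.
\end{proof}

\begin{theorem}\label{cube}
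For $\eta\geq 0$, consider the map $T_\eta(t,x)=(t,\eta x)$ from $K_m$ to
$K_m$.
\begin{enumerate}
\item[(a)] If $\eta\leq 1/(4\sqrt m)$, then $T_\eta$ is entanglement
annihilating.
\item[(b)] If $\eta>1/m$, then $T_\eta$ is not entanglement breaking.
\end{enumerate}
Hence $K_m$ is not resilient for $m\geq 17$.
\end{theorem}
\begin{proof}
For (a), let $E=\R^m$, $h(t,x)=t$, $\sigma=(1,0)$, $u(t,x)=4\eta x$ and
$v(s,w)=w$. The functionals $t\pm x_i$ belong to $K_m^*$, and
$$
\|u(t,x)\|^2=16\eta^2\sum_ix_i^2\leq\frac1m\sum_ix_i^2.
$$
So $u$ is dominated by $h$ over $K_m$. For $\epsilon\in\{-1,1\}^m$ we have
$\sigma\pm(0,\epsilon)\in K_m$, and
$$
\|v(s,w)\|^2=2^{-m}\sum_\epsilon\langle\epsilon,w\rangle^2.
$$
So $v$ is dominated by $\sigma$ over $K_m^*$. The map of Theorem
\ref{annihilating} is $4T_\eta$.

For (b), the map $S(t,x)=(t,-x)$ is positive and $\tr(ST_\eta)=1-m\eta<0$, so
Proposition \ref{basic}(c) applies. Finally, $1/m<1/(4\sqrt m)$ iff $m>16$.
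\end{proof}

\section{Normed spaces and tensor powers}

Let $X$ and $Y$ be normed spaces. For a linear map $Q:Y\to X$, let
$\gamma_2(Q)$ be the infimum of $\|Q_1\|\,\|Q_2\|$ over all factorizations
$Q=Q_2Q_1$ through a Euclidean space. This is a norm, and $\gamma_2(\id_X)$ is
the Banach--Mazur distance from $X$ to the Euclidean space of the same
dimension. The dual norm of a linear map $S:X\to Y$ is
$$
\gamma_2^*(S)=\sup\{\tr(QS):\gamma_2(Q)\leq 1\},
$$
also called the $2$-dominated norm. We need two known results. The first is
Kwapie\'n's theorem (see \cite[Chapter 9]{DJT}), in which the measures may be
taken finitely supported by Carath\'eodory's theorem. The second is contained
in the main theorem of \cite{AMH}.

\begin{proposition}~\label{known}
\begin{enumerate}
\item[(a)] If $\gamma_2^*(S)\leq 1$, then there are finite families $(\xi_i)$
and $(y_j)$ in the unit balls of $X^*$ and $Y$, and probability vectors
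$(\mu_i)$ and $(\nu_j)$, such that
$$
w(Sx)^2\leq\Bigl(\sum_i\mu_i\,\xi_i(x)^2\Bigr)
\Bigl(\sum_j\nu_j\,w(y_j)^2\Bigr)\qquad(x\in X,\ w\in Y^*).
$$
\item[(b)] Every Lorentz cone is resilient.
\end{enumerate}
\end{proposition}

For $\lambda>0$, let $\lambda\oplus S$ be the map $(t,x)\mapsto(\lambda t,Sx)$,
considered from $C_X$ to $C_Y$. It is positive iff $\|S\|\leq\lambda$. Part (b)
of the next theorem is the necessary condition mentioned in the introduction
(cf. \cite{AMH2}, \cite{LMH}). We include its proof for completeness.

\begin{theorem}\label{central}
Let $S:X\to Y$ be linear and let $\lambda>0$.
\begin{enumerate}
\item[(a)] If $4\gamma_2^*(S)\leq\lambda$, then $\lambda\oplus S$ is
entanglement annihilating.
\item[(b)] If $\lambda\oplus S$ is entanglement annihilating, then
$\gamma_2^*(S)\leq\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (a), we may rescale so that $\lambda=4$ and $\gamma_2^*(S)\leq 1$. With the
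data of Proposition \ref{known}(a), put $Jx=(\sqrt{\mu_i}\,\xi_i(x))_i$ and
$J'w=(\sqrt{\nu_j}\,w(y_j))_j$. Then $|w(Sx)|\leq\|Jx\|\,\|J'w\|$. Thus
$(Jx,J'w)\mapsto w(Sx)$ is a well-defined bilinear form of norm at most $1$,
and there is a contraction $A$ with $w(Sx)=\langle AJx,J'w\rangle$. The map
$u(t,x)=AJx$ is dominated by $h(t,x)=t$ over $C_X$. The map $v(s,w)=J'w$ is
dominated by $\sigma=(1,0)$ over $C_{Y^*}$. The map of Theorem
\ref{annihilating} is $4\oplus S$.

For (b), let $Q_1:Y\to E$ and $Q_2:E\to X$ be contractions. By Proposition
\ref{basic}(b), $\lambda\oplus Q_1SQ_2$ is entanglement annihilating on $C_E$.
By Proposition \ref{known}(b), it is entanglement breaking. Proposition
\ref{basic}(c), applied with the positive map $1\oplus(-\id_E)$, gives
$\tr(Q_2Q_1S)\leq\lambda$.
\end{proof}

\begin{corollary}\label{euclid}
If $(C_X,C_Y)$ is resilient, then $\gamma_2(Q)\leq 4\|Q\|$ for every linear map
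$Q:Y\to X$. In particular, if $C_X$ is resilient, then $X$ is within
Banach--Mazur distance $4$ of a Euclidean space.
\end{corollary}
\begin{proof}
Let $\|Q\|\leq 1$ and $\gamma_2^*(S)\leq 1$. By Theorem \ref{central}(a) and
resilience, $4\oplus S$ is entanglement breaking. As $1\oplus(-Q)$ is positive,
Proposition \ref{basic}(c) gives $\tr(QS)\leq 4$. The supremum of $\tr(QS)$
over all such $S$ is $\gamma_2(Q)$.
\end{proof}

\begin{question}
Does Theorem \ref{central}(a) hold with $1$ in place of $4$? If it does, then
the Lorentz cones are the only resilient cones of the form $C_X$. We do not
know whether the cone $K_2$ over the square is resilient.
\end{question}

We now turn to cones without any symmetry. The following characterization was
proved in \cite{ALPP1}. We quote it in the form given in \cite{ALPP2}.

\begin{proposition}\label{sandwich}
A cone $C$ is non-classical iff there are nonzero $x_0,x_1,x_+,x_-\in C$ and
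functionals $f_0,f_1,f_+,f_-\in C^*$ such that
\begin{enumerate}
\item[(a)] $x_0+x_1=x_++x_-$ and $f_0+f_1=f_++f_-$;
\item[(b)] $f_0(x_1)=f_1(x_0)=f_+(x_-)=f_-(x_+)=0$;
\item[(c)] $f_i+f_j>0$ on $C\setminus\{0\}$ for all $i\in\{0,1\}$,
$j\in\{+,-\}$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{product}
For $1\leq k\leq n$, let $u_k$ be dominated by $h_k$ over $C_k$. Then
$u_1\otimes\dots\otimes u_n$ is dominated by $h_1\otimes\dots\otimes h_n$ over
both $C_1\tmax\dots\tmax C_n$ and $C_1\tmin\dots\tmin C_n$.
\end{lemma}
\begin{proof}
Let $a^k_i$ and $\mu^k_i$ be the data of Definition \ref{dominated} for $u_k$,
and write $u_k=A_kJ_k$. The map $\bigotimes_kA_k$ is a contraction, and the
coordinates of $\bigotimes_kJ_k$ are the functionals
$$
(\mu^1_{i_1}\cdots\mu^n_{i_n})^{1/2}\,a^1_{i_1}\otimes\dots\otimes a^n_{i_n}.
$$
By induction, the identity
$$
2(h\otimes h'\pm a\otimes a')=(h+a)\otimes(h'\pm a')+(h-a)\otimes(h'\mp a')
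$$
shows that $\bigotimes_kh_k\pm\bigotimes_ka^k_{i_k}$ belongs to
$C_1^*\tmin\dots\tmin C_n^*$. Hence it is nonnegative on both products.
\end{proof}

\begin{theorem}\label{powers}
For a cone $C$, the three conditions below are equivalent.
\begin{enumerate}
\item[(a)] $C$ is classical.
\item[(b)] $C^{\tmin k}$ is resilient for infinitely many $k$.
\item[(c)] $C^{\tmax k}$ is resilient for infinitely many $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) implies (b): The cones $C^{\tmin k}$ are classical, so Proposition
\ref{basic}(d) applies.

(b) implies (a): Suppose that $C$ is not classical. With the data of
Proposition \ref{sandwich}, put
\begin{align*}
h&=f_0+f_1, & a_1&=f_0-f_1, & a_2&=f_+-f_-,\\
\sigma&=x_0+x_1, & y_1&=x_0-x_1, & y_2&=x_+-x_-.
\end{align*}
Then $h\pm a_i\in C^*$, $\sigma\pm y_i\in C$ and $a_i(y_i)=h(\sigma)$ for
$i=1,2$. Since $2h=(f_0+f_+)+(f_1+f_-)$, we have $h>0$ on $C\setminus\{0\}$.
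Thus the set $B=\{x\in C:h(x)=1\}$ is compact, and we may normalize the vectors
so that $h(\sigma)=1$. Condition (c) of Proposition \ref{sandwich} says that
$|a_1|+|a_2|<2$ on $B$. So the map $a=(a_1,a_2):V\to\R^2$ sends $B$ into the
square $[-1,1]^2$ with its vertices removed.

For $p,q\in\{1,2\}$, let
$$
b_{pq}=\sum_{i,j=1}^2a_i\otimes a_j-2\,a_p\otimes a_q.
$$
As in \cite{ALPP1}, we have $|b_{pq}(x\otimes x')|<2$ for all $x,x'\in B$. By
symmetry, it is enough to check this for $p=q=2$. If $ax=(\xi,\zeta)$ and
$ax'=(\xi',\zeta')$, then
$$
|b_{22}(x\otimes x')|\leq|\xi|\,|\xi'+\zeta'|+|\zeta|\,|\xi'-\zeta'|
\leq 2\max(|\xi'|,|\zeta'|)\leq 2.
$$
Assume that equality holds throughout. As $ax'$ is not a vertex,
$|\xi'|\neq|\zeta'|$, so both numbers $\xi'\pm\zeta'$ are nonzero. This forces
$|\xi|=|\zeta|=1$, although $ax$ is not a vertex. By compactness, there is
therefore $\theta\in(0,1)$ with
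\begin{equation}\label{theta}
|b_{pq}(x\otimes x')|\leq 2\theta\qquad(x,x'\in B,\ p,q\in\{1,2\}).
\end{equation}

Put $u=(2\theta)^{-1}a\otimes a$. The coefficient vectors of the four
functionals $b_{pq}$ are orthogonal and have length $2$. Hence
$$
\|uz\|^2=\frac14\sum_{p,q}\Bigl(\frac{b_{pq}(z)}{2\theta}\Bigr)^2
\qquad(z\in V\otimes V),
$$
and (\ref{theta}) shows that $u$ is dominated by $h\otimes h$ over $C\tmin C$.
The map $v\psi=2^{-1/2}(\psi(y_1),\psi(y_2))$ is dominated by $\sigma$ over
$C^*$. Moreover,
$$
\tr(v^ta)=2^{-1/2}\bigl(a_1(y_1)+a_2(y_2)\bigr)=\sqrt2,\qquad
\tr\bigl((v\otimes v)^tu\bigr)=\theta^{-1}.
$$

For $k=2n$, let $u_k=u^{\otimes n}$ and $v_k=v^{\otimes 2n}$. For $k=2n+1$,
let $u_k=u^{\otimes n}\otimes h$ and $v_k=v^{\otimes 2n}\otimes\sigma$. Here
$h$ and $\sigma$ are regarded as maps into $\R$, and each is dominated by
itself. By Lemma \ref{product} and (\ref{duality}), $u_k$ is dominated by
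$h^{\otimes k}$ over $C^{\tmin k}$, and $v_k$ is dominated by
$\sigma^{\otimes k}$ over the dual cone. We have
$h^{\otimes k}(\sigma^{\otimes k})=1$ and $\tr(v_k^tu_k)=\theta^{-n}$. By
Corollary \ref{trace}, $C^{\tmin k}$ is not resilient as soon as
\begin{equation}\label{large}
\theta^{-\lfloor k/2\rfloor}>4.
\end{equation}
This holds for all but finitely many $k$.

Finally, $C$ is classical iff $C^*$ is. By (\ref{duality}) and Proposition
\ref{basic}(b), condition (c) for $C$ is condition (b) for $C^*$. Hence (a) is
equivalent to (c).
\end{proof}

\section{Examples and limitations}

Resilience can fail for cones over smooth and strictly convex bodies.

\begin{example}
Let $1\leq p\leq\infty$, $p\neq 2$. The Banach--Mazur distance from $\ell_p^m$
to $\ell_2^m$ is $m^{|1/p-1/2|}$. By Corollary \ref{euclid}, the cone
$C_{\ell_p^m}$ is not resilient when this number exceeds $4$.
\end{example}

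Theorem \ref{cube} can also be stated without cones.

\begin{example}
Suppose that each of $n$ parties chooses a setting $i_k\in\{1,\dots,m\}$ and
receives an output $o_k\in\{-1,1\}$. A \emph{no-signalling box} is a family of
distributions $P(o|i)$ such that the marginal of every set of parties depends
only on the settings of those parties. The box is \emph{local} iff it is a
mixture of boxes in which each $o_k$ is a function of $i_k$.

For $j\in\{0,\dots,m\}^n$, let $z_j$ be the expectation of
$\prod_{j_k\neq 0}o_k$ when the parties with $j_k\neq 0$ use the settings
$j_k$. These numbers are the coordinates of a tensor
$z\in(\R\oplus\R^m)^{\otimes n}$ with $z_{(0,\dots,0)}=1$, and
$$
P(o|i)=2^{-n}\Bigl(\bigotimes_k(e_0^*+o_ke_{i_k}^*)\Bigr)(z).
$$
The functionals $e_0^*\pm e_i^*$ generate $K_m^*$, so no-signalling boxes
correspond to the normalized elements of $K_m^{\tmax n}$. The vectors
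$(1,\epsilon)$ generate $K_m$, so local boxes correspond to the normalized
elements of $K_m^{\tmin n}$. Flipping the outputs independently, each with
probability $(1-\eta)/2$, replaces $z$ by $T_\eta^{\otimes n}z$.

Let $\eta_m$ be the supremum of the visibilities $\eta\in[0,1]$ at which this
noise makes every no-signalling box local, for every $n$. Then
$$
\frac1{4\sqrt m}\leq\eta_m\leq\frac1{\sqrt m}.
$$
The lower bound is Theorem \ref{cube}(a). The upper bound follows from Theorem
\ref{central}(b), since the identity of $\ell_\infty^m$ satisfies
$\gamma_2^*(\id)\geq m/\gamma_2(\id)=\sqrt m$.

Joint measurability of the $m$ noisy settings means that $T_\eta$ is
entanglement breaking, so it requires $\eta\leq 1/m$. For
$1/m<\eta\leq 1/(4\sqrt m)$, we therefore obtain incompatible measurements on
the cube that violate no Bell inequality, however many parties use them. No
such measurements exist on a qubit \cite{PGQ}.
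\end{example}

The cone $\PSD_2$ is isomorphic to a Lorentz cone and is therefore resilient.
We can say explicitly from which power on our argument destroys this property.

\begin{example}
Let $C=\PSD_2$ and let $P_1,P_2$ be two distinct Pauli matrices. In the proof
of Theorem \ref{powers} we may take $h=\tr$, $a_i(x)=\tr(P_ix)$, $\sigma=I/2$
and $y_i=P_i/2$. Then $a(B)$ is the unit disc, and the coefficient matrix of
each $b_{pq}$ is $\sqrt2$ times an orthogonal matrix. So (\ref{theta}) holds
with $\theta=1/\sqrt2$. By (\ref{large}), the cone of fully separable operators
on $k$ qubits is not resilient for $k\geq 10$, and neither is its dual cone.
\end{example}

The next example returns to effects. It shows that the covers of Proposition
\ref{cover} have to leave the algebra generated by the operators they cover.

\begin{example}
Let $E=\R^m$ with $m\geq 17$, and consider the effects
$$
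b_i=\tfrac12I+\tfrac14(R_{e_i}+R_{e_i}^*)\qquad(1\leq i\leq m)
$$
on $\FF$. Let $\eta=1/(4\sqrt m)$, and let $\alpha,\beta$ be the maps of the
covered model of $4T_\eta$ obtained in Section 3. Then
$\frac12\beta(s,w)=sI+\sum_iw_i(2b_i-I)$. By the Remark in Section 2, the set
$\{b_1,\dots,b_m\}$ is compatible. Suppose that it had an orthogonal cover in
the von Neumann algebra that it generates. This algebra commutes with the range
of $\alpha$, so $T_\eta$ would be entanglement breaking by Proposition
\ref{internal}. This contradicts Theorem \ref{cube}(b).
\end{example}

Finally, we explain why our results leave the problem on quantum channels
untouched.

\begin{proposition}\label{psd}
Let $D\subseteq W$ be a cone. If a map $T$ from $\PSD_d$ to $D$ has a covered
model, then $T$ is entanglement breaking.
\end{proposition}
\begin{proof}
Regard $T$ as an element of $V^*\otimes W$, where $V$ is the space of Hermitian
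$d\times d$ matrices. We must show that it lies in $\PSD_d^*\tmin D$. By
(\ref{duality}), it suffices to show that its pairing with every
$z\in\PSD_d\tmax D^*$ is nonnegative.

Extend all maps complex-linearly and write $z=\sum_{k,l}e_{kl}\otimes z_{kl}$,
where the $e_{kl}$ are the matrix units. The scalar matrices
$[\varphi(e_{kl})]$ and $[z_{kl}(y)]$ are positive semidefinite for all
$\varphi\in\PSD_d^*$ and $y\in D$. By (M1), the operator matrices
$[\alpha(e_{kl})]$ and $[\beta(z_{kl})]$ are therefore positive. Let $M$ and
$N$ be their square roots. The entries of $M$ and $N$ lie in the
$C^*$-algebras generated by the ranges of $\alpha$ and $\beta$, respectively,
and these algebras commute. Hence
$$
\sum_{k,l}\alpha(e_{kl})\beta(z_{kl})
=\sum_{p,q}\Bigl(\sum_kM_{pk}N_{qk}\Bigr)^*\Bigl(\sum_lM_{pl}N_{ql}\Bigr)
\geq 0.
$$
By (M3), the expectation of this operator in $\Omega$ is the pairing of $T$
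with $z$.
\end{proof}

\end{document}
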